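# Maximally Permissive Local Supervisors for Modular Discrete-Event Systems: Finite-State Synthesis and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A global specification of a modular discrete-event system need not have a greatest sublanguage that local supervisors can enforce. One then asks for a maximal one. We investigate whether finite automata can achieve it for prefix-closed specifications. We show that they can, and we compute them, if the modules communicate through a common set of controllable and observable events and the specification does not depend on the order of independent events. The last condition can be replaced by a condition on the cycles of the modules. The specification need not be decomposable, the supervisors need not be normal, and the result is maximal among local supervisors with arbitrary memory. We then show that the general problem has a negative answer. With one unobservable shared event, or with shared events that are not common to all modules, every maximal solution may need infinite memory. Maximality of given supervisors and the existence of a finite-state maximal solution are both undecidable.

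## I. Introduction

A modular discrete-event system (DES) is a parallel composition of modules. It is natural to control it by one supervisor per module, each acting on its own observations. The basic synthesis problem is to make these supervisors jointly safe and as permissive as possible. Two situations arise.

### Systems with a Supremal Solution

In the first situation, local supervisors achieve the behavior of the best monolithic supervisor. Under complete observation, Willner and Heymann [2] showed that this happens for decomposable prefix-closed specifications if the shared events are controllable.

Komenda and Masopust [1] obtained the counterpart for normal supervisors under partial observation. Their structural condition is modified observation consistency, which holds if the shared events are observable. Its verification has since been proved undecidable [4]. To handle a global specification, they communicate further events to all modules until the specification becomes conditionally decomposable [3]. This may require communicating every event.

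### Systems without a Supremal Solution

If the communicated events are fixed, there are in general many incomparable solutions, and the goal is a *maximal* one. For a single supervisor under partial observation, maximal solutions can be computed [5], [6], even above a prescribed lower bound [7].

For several supervisors [8], the closest work is that of Overkamp and van Schuppen [9]. They characterized maximal solutions as strong Nash equilibria and gave a procedure for finding a Nash equilibrium, which is not guaranteed to halt. Later methods compute optimal elements of restricted classes of solutions [10] or add communication [11]. The undecidability results of [12]–[15] concern the existence of a solution under requirements beyond safety, such as nonblockingness or exact achievement of the specification. For safety alone, existence is easy to decide. To our knowledge, it has remained unknown whether a maximal solution can always be chosen finite-state, and no terminating method for computing one was available for the systems considered below.

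In this paper, we address both questions. We consider the coordination architecture of [1], with controllable and observable coordinated events. We show that a finite-state maximal solution exists and can be computed (Theorem 9), although the observations of the supervisors are incomparable. The theorem covers all forbidden-state specifications. It covers all prefix-closed regular specifications if, in all modules but one, every cycle with an observable event contains a coordinated event. Any finite-state solution can moreover be enlarged to a maximal one (Corollary 10).

The solution is defined greedily, by a recursion of unbounded depth. The main point of the proof is that each greedy choice can be reconstructed from any single one of its elements. This removes the recursion (Theorem 5).

We then show that finite-state maximal solutions need not exist if a shared event is unobservable (Theorem 13), or if the shared events are not common to all modules (Theorem 15). The first example is also an instance of the decentralized control problem of [8]. Hence no procedure can produce finite-state maximal solutions for that problem in general. The associated decision problems are undecidable (Theorem 14), and no algorithm exists if the conditions on the specification and on the cycles are both dropped (Theorem 16).

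## II. Preliminaries and Definitions

We use the standard notation of supervisory control [16]. The prefix closure of a language $L$ is $\overline L$. Regular languages are given by finite automata.

### A. Modular Supervisory Control

A modular DES consists of $n\ge2$ deterministic finite automata (DFAs) $G_i$ generating languages $L_i\subseteq\Sigma_i^*$. We put $\Sigma=\bigcup_i\Sigma_i$ and denote the projection to $\Sigma_i$ by $P_i$. The plant language is
$$L=\|_{i=1}^n L_i=\bigcap_{i=1}^n P_i^{-1}(L_i).$$
The sets of controllable, uncontrollable, and observable events are $\Sigma_c$, $\Sigma_{uc}$, and $\Sigma_o$. We write $\Sigma_{i,o}=\Sigma_i\cap\Sigma_o$, and similarly for the other sets. The projection $P$ erases unobservable events.

A *local supervisor* $S_i$ assigns to each observation in $P(L_i)$ a set of enabled events containing $\Sigma_{i,uc}$. Its closed-loop language $M_i$ is the least language that contains $\varepsilon$ and contains $s\sigma$ whenever $s\in M_i$, $s\sigma\in L_i$, and $\sigma\in S_i(P(s))$. The supervisor is *finite-state* if a finite automaton with output computes it. In that case, $M_i$ is regular.

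The normal supervisors of [1] are the special case in which all unobservable events are declared uncontrollable. Throughout, the specification $K\subseteq L$ is regular and prefix-closed.

**Definition 1.** A tuple $(S_1,\dots,S_n)$ is a *solution* if its closed-loop language $M=\|_{i=1}^n M_i$ is included in $K$. It is *maximal* if no solution, finite-state or not, has a strictly larger closed-loop language.

Disabling all controllable events shows that a solution exists if and only if $L\cap\Sigma_{uc}^*\subseteq K$.

### B. Coordinated Systems

**Definition 2.** A modular DES is *coordinated* if there is a set $\Sigma_\kappa\subseteq\Sigma_c\cap\Sigma_o$ such that $\Sigma_i\cap\Sigma_j=\Sigma_\kappa$ for all $i\ne j$. We call its elements *coordinated events* and denote the projection to it by $P_\kappa$.

For two modules, this says exactly that the shared events are controllable and observable. For more modules, it is the architecture of [1, Section V], where $L_i$ is replaced by $L_i\,\|\,P_\kappa(L)$ for a set $\Sigma_\kappa$ containing all shared events.

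In a coordinated system, any strings $u_i\in\Sigma_i^*$ with the same projection to $\Sigma_\kappa$ are the projections $P_i(s)$ of one string $s$.

We use two alternative conditions.

- **(A)** $K=L-F\Sigma^*$ for a given regular language $F\subseteq L$, and whether $s\in L$ belongs to $F$ depends only on $P_1(s),\dots,P_n(s)$.
- **(B)** For $i=2,\dots,n$, every cycle of $G_i$ that contains an observable event contains a coordinated event.

Condition (A) holds for local and for conditionally decomposable specifications, with $F=L-K$. It also holds for every specification that forbids a set of tuples of local states, such as mutual exclusion. Condition (B) does not restrict $K$.

## III. Regular Selection of Cartesian Products

In this section, we solve the combinatorial core of the problem. Let $C,A_1,\dots,A_n$ be alphabets. We identify a string over $C\times A_1\times\dots\times A_n$ with a tuple $t=(w,u_1,\dots,u_n)$ of strings of equal length. Let $Z$ be a nonempty prefix-closed regular language of such tuples, and put
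$$Z(w)=\{(u_1,\dots,u_n)\mid (w,u_1,\dots,u_n)\in Z\}.$$

Intuitively, $w$ is the sequence of coordinated events, a letter of $A_i$ summarizes the activity of module $i$ between two of them, and $Z$ lists the safe combinations. Local supervisors can permit only a Cartesian product inside $Z(w)$.

We write $t^-$ for the string $t$ without its last letter. For $U\subseteq A_i^k$ and $x\in A_i^{k-1}$, we write $U/x=\{a\mid xa\in U\}$.

For each $i$, we fix a *menu* $\mathcal M_i$. This is a linearly ordered family of subsets of $A_i$ that contains all singletons and has $\emptyset$ as its least member. For $Y\subseteq A_i$, let $\mathrm{best}_i(Y)$ be the greatest member of $\mathcal M_i$ included in $Y$. It is nonempty whenever $Y$ is.

A *box* for $w\ne\varepsilon$ is a tuple $(U_1,\dots,U_n)$ of nonempty sets such that $\prod_iU_i\subseteq Z(w)$ and $U_i/x\in\mathcal M_i$ for all $i$ and $x$. It *extends* $(V_1,\dots,V_n)$ if $U_i\subseteq V_iA_i$ for all $i$.

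We put $U_i<U_i'$ if $U_i/x<U_i'/x$ for the lexicographically least $x$ at which these sets differ. Boxes are compared by their first differing component. This linearly orders the finitely many boxes for $w$.

We define $X(w)=(X_1(w),\dots,X_n(w))$ greedily. Let $X_i(\varepsilon)=\{\varepsilon\}$. For $c\in C$, let $X(wc)$ be the greatest box for $wc$ that extends $X(w)$. If there is no such box, all $X_i(wc)$ are empty. The following properties hold.

- **(X1)** The sets $X_i(w)$ are all empty or all nonempty, and $\prod_iX_i(w)\subseteq Z(w)$.
- **(X2)** If a tuple of $Z(wc)$ extends a tuple of $\prod_iX_i(w)$, then the sets $X_i(wc)$ are nonempty.
- **(X3)** If the sets $X_i(wc)$ are nonempty and $x\in X_i(w)$, then $X_i(wc)/x=\mathrm{best}_i(Y)$, where
$$Y=\Big\{a\ \Big|\ \prod_{l<i}X_l(wc)\times\{xa\}\times\prod_{l>i}X_l(wc)\subseteq Z(wc)\Big\}.$$

Property (X2) holds because the tuple gives a box of singletons. If (X3) failed, replacing $X_i(wc)/x$ by $\mathrm{best}_i(Y)$ would give a greater box.

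To show that these sets are regular, we associate a tuple $N(t)=(N_1(t),\dots,N_n(t))$ with every $t\in Z$. Let $N_i(\varepsilon)=\{\varepsilon\}$. For a nonempty $t=(w,u_1,\dots,u_n)$, define successively for $i=1,\dots,n$
$$Y_i(t,x)=\Big\{a\ \Big|\ \prod_{l<i}N_l(t)\times\{xa\}\times\prod_{l>i}\{u_l\}\subseteq Z(w)\Big\},$$
$$N_i(t)=\{xa\mid x\in N_i(t^-),\ a\in\mathrm{best}_i(Y_i(t,x))\}.$$
If all $N_i(t)$ are nonempty, then $N(t)$ is a box for $w$ that extends $N(t^-)$.

We say that $t$ *lies in* $X$ if $u_i\in X_i(w)$ for all $i$. The prefixes of such a tuple lie in $X$ as well. The key lemma says that one element determines the whole greedy box.

**Lemma 3.** If $t=(w,u_1,\dots,u_n)$ lies in $X$, then $N(t)=X(w)$.

*Proof.* We use induction on $|w|$, the case $w=\varepsilon$ being trivial. Thus, $N(t^-)=X(w^-)$.

We first show, by induction on $i$, that $N_1(t),\dots,N_i(t)$ are nonempty and that
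$$\prod_{l\le i}N_l(t)\times\prod_{l>i}\{u_l\}\subseteq Z(w).$$
For $i=0$, this says that $t\in Z$. If it holds for $i-1$, then the last letter of $u_i$ belongs to $Y_i(t,u_i^-)$. Since $u_i^-\in N_i(t^-)$, the set $N_i(t)$ is nonempty. The inclusion for $i$ follows from the definition of $N_i(t)$.

Hence $N(t)$ is a box extending $X(w^-)$, and so $N(t)\le X(w)$. Suppose that they differ, and let $i$ be the first differing component. Then $N_l(t)=X_l(w)$ for $l<i$, and $u_l\in X_l(w)$ for $l>i$. By (X1), $X_i(w)/x\subseteq Y_i(t,x)$ for every $x\in X_i(w^-)$, and therefore
$$X_i(w)/x\le\mathrm{best}_i(Y_i(t,x))=N_i(t)/x.$$
For all other $x$, both $X_i(w)/x$ and $N_i(t)/x$ are empty. It follows that $X_i(w)<N_i(t)$, which contradicts $N(t)\le X(w)$. ∎

We can now describe $X$ without referring to its earlier values.

**Lemma 4.** A tuple $t\in Z$ lies in $X$ if and only if every nonempty prefix $r=(v,y_1,\dots,y_n)$ of $t$ satisfies the following conditions:

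1. $y_i\in N_i(r)$ for all $i$;
2. there is no $r'\in Z$ with first component $v$ such that all $N_i(r')$ are nonempty, $N(r'^-)=N(r^-)$, and $N(r')>N(r)$.

*Proof.* Let $t$ lie in $X$. By Lemma 3, $N(r)=X(v)$ and $N(r^-)=X(v^-)$. This gives 1). A tuple $r'$ violating 2) would give a box that extends $X(v^-)$ and is greater than $X(v)$, which is impossible.

For the converse, we use induction on the length of $t$. Let $w\neq\varepsilon$ be its first component. By induction, $t^-$ lies in $X$, and hence $N(t^-)=X(w^-)$. By 1), $N(t)$ is a box extending $X(w^-)$. Thus, $X(w)$ is a box and $N(t)\le X(w)$.

Choose $t'$ with first component $w$ that lies in $X$. Lemma 3 gives $N(t')=X(w)$ and $N(t'^-)=N(t^-)$. By 2), $N(t)=X(w)$, and by 1), $t$ lies in $X$. ∎

We now state the main result of this section.

**Theorem 5.** The languages $X_i=\{(w,u)\mid u\in X_i(w)\}$ over $C\times A_i$ are regular and can be computed from $Z$ and the menus.

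*Proof.* Call a relation between strings of equal length regular if it is a regular language over the product alphabet. Such relations are effectively closed under Boolean operations and quantification, and they include the lexicographic order; see, e.g., [17]. If a condition is regular, then so are the conditions that it holds for all nonempty prefixes and that it holds after deleting the last letter.

We show by induction on $i$ that the relation $x\in N_i(t)$ is regular. For each of the finitely many sets $Y\subseteq A_i$, the condition $Y_i(t,x^-)=Y$ is a first-order formula in $Z$ and in the relations for $N_1,\dots,N_{i-1}$. It is therefore regular. Now, $x\in N_i(t)$ if and only if all corresponding nonempty prefixes $y$ of $x$ and $r$ of $t$ are such that the last letter of $y$ belongs to $\mathrm{best}_i(Y_i(r,y^-))$. This is again a regular condition.

Nonemptiness, equality, and the order of the tuples $N(r)$ are first-order conditions in these relations. By Lemma 4, the tuples lying in $X$ form a computable regular language. By (X1), each $X_i$ is a projection of it. ∎

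## IV. Synthesis of Maximal Supervisors for Coordinated DES

In this section, the modular DES is coordinated and satisfies (A) or (B). We reduce the synthesis problem to Theorem 5. Recording control decisions along observations, discarding redundant decisions, and choosing decisions greedily are ideas from the centralized setting [5], [6].

### A. Histories and Policies

A *decision* of module $i$ is a set of its controllable unobservable events. We regard the sets $\Gamma_i$ of decisions as new, pairwise disjoint alphabets. Each is linearly ordered so that $\gamma\subseteq\gamma'$ implies $\gamma\le\gamma'$. Let $E_i=\Sigma_{i,uc}-\Sigma_o$, and let $\#$ be a new symbol.

A *history* of module $i$ is a string
$$h=\#\gamma_0e_1\gamma_1\cdots e_m\gamma_m,\qquad \gamma_j\in\Gamma_i,\ e_j\in\Sigma_{i,o}.$$
Its *observation* is $e_1\cdots e_m$. By a prefix of a history we mean a prefix that ends with a decision. Define
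$$R(h)=L_i\cap(\gamma_0\cup E_i)^*e_1(\gamma_1\cup E_i)^*\cdots e_m(\gamma_m\cup E_i)^*,$$
$$R^+(h)=L_i\cap\bigcup_{g\text{ a prefix of }h}R(g)\,\Sigma_{i,uc}^*.$$
The language $R^+(h)$ is prefix-closed.

The history $h$ is *tight* if, for each of its prefixes $g$, the set $R(g)$ is nonempty and every event of the last decision of $g$ ends some string of $R(g)$. By the subset construction, the tight histories form a regular language.

A *policy* is a nonempty prefix-closed set $H$ of tight histories with at most one history for each observation. We put $R^+(H)=\bigcup_{h\in H}R^+(h)$.

Conversely, let $M_i$ be a local closed-loop language. To each $e_1\cdots e_m\in P(M_i)$ we assign the history in which $\gamma_j$ consists of the controllable unobservable events that end a string of $M_i$ with observation $e_1\cdots e_j$. We denote the set of these histories by $H(M_i)$.

A history is *over* $w$ if $w=\#P_\kappa(e_1\cdots e_m)$. We put $C=\Sigma_\kappa\cup\{\#\}$. As a base for inductions, we regard $\varepsilon$ as the only history over $\varepsilon$. A tuple $(h_1,\dots,h_n)$ is *aligned* if its histories are over the same $w\ne\varepsilon$. It is *safe* if, in addition, they are tight and $\|_iR^+(h_i)\subseteq K$. An aligned tuple of prefixes of a safe tuple is safe.

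**Lemma 6.**

1. For every policy $H$, there is a local supervisor with closed-loop language $R^+(H)$. It is effectively finite-state if $H$ is regular.
2. The set $H(M_i)$ is a policy, and it is effectively regular if $M_i$ is regular. If $h\in H(M_i)$ has observation $o$, then $R(h)=M_i\cap P^{-1}(o)$ and $R^+(h)\subseteq M_i$.
3. Policies $H_1,\dots,H_n$ satisfy $\|_iR^+(H_i)\subseteq K$ if and only if all aligned tuples of their histories are safe.

*Proof.* For 1), after the observation of $h\in H$, enable the uncontrollable events, the last decision of $h$, and all $e$ such that $he\gamma\in H$ for some $\gamma$. After any other observation, enable only the uncontrollable events. The closed-loop strings with the observation of $h$ are those of $R(h)$. Every other closed-loop string continues one of these by uncontrollable events.

For 2), the supervisor generating $M_i$ enables every event recorded in $h$ at the corresponding observation. Hence $R(h)\subseteq M_i$. The inclusion $M_i\cap P^{-1}(o)\subseteq R(h)$ and tightness follow from the definition of the decisions. Controllability gives $R^+(h)\subseteq M_i$, and the subset construction gives regularity.

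For 3), necessity is clear. For sufficiency, let $s\in\|_iR^+(H_i)$. Then $P_i(s)\in R(h_i)\Sigma_{i,uc}^*$ for some $h_i\in H_i$. Coordinated events are observable and controllable, and so each $h_i$ is over $\#P_\kappa(s)$. The tuple is therefore safe, and $s\in K$. ∎

### B. Reduction to Finite Alphabets

Let $O_i=\Sigma_{i,o}-\Sigma_\kappa$. A *segment* of module $i$ is a string of $\Xi_i=\Gamma_i(O_i\Gamma_i)^*$. A history $h_i$ over $c_0c_1\cdots c_k$, where $c_0=\#$, factors uniquely as $c_0\xi_0^ic_1\xi^i_1\cdots c_k\xi_k^i$ with $\xi^i_j\in\Xi_i$. The *code* of an aligned tuple is the string
$$c_0\,\xi_0^1\cdots\xi_0^n\;c_1\,\xi_1^1\cdots\xi_1^n\;\cdots\;c_k\,\xi_k^1\cdots\xi_k^n.$$

The next lemma is the only place where (A) or (B) is used.

**Lemma 7.** The codes of safe tuples form a computable regular language.

*Proof.* The codes of aligned tuples of tight histories form a regular language. It suffices to recognize the unsafe ones among them. In case (B), put $F=L-K$.

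The language $\|_iR^+(h_i)$ is prefix-closed and included in $L$. Hence the tuple is unsafe if and only if some $f\in F$ satisfies $P_i(f)\in R^+(h_i)$ for all $i$.

Say that a string *matches* a segment $\gamma_0e_1\cdots e_r\gamma_r$ if it belongs to $(\gamma_0\cup E_i)^*e_1\cdots e_r(\gamma_r\cup E_i)^*$. The condition on $f$ then says that $f=f_0c_1f_1\cdots c_mf_m$ for some $m\le k$, where the $f_j$ contain no coordinated events and, for all $i$,

- $P_i(f_j)$ matches $\xi^i_j$ for $j<m$, and
- $P_i(f_m)$ consists of a string matching a prefix of $\xi_m^i$, followed by uncontrollable events.

A nondeterministic automaton reads the code, guesses $f$, runs a DFA for $F$ on it, and checks these conditions. In case (A), we may assume that $f_j=P_1(f_j)\cdots P_n(f_j)$, so the guess and the input proceed in the same order.

In case (B), the segments of tight histories of modules $2,\dots,n$ have bounded length. After reading $c_j$, the automaton guesses $\xi_j^2,\dots,\xi_j^n$ and stores them, with a pointer into each. It simulates $f_j$ while reading $\xi_j^1$, and then compares the stored segments with the input. ∎

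A *segment policy* is a prefix-closed, possibly empty, set $\pi\subseteq\Xi_i$ with at most one segment for each observation $o\in O_i^*$. Prefixes again end with a decision. We write $\pi(o)$ for the last decision of that segment, and we regard "undefined" as smaller than every decision. We put $\pi<\pi'$ if $\pi(o)<\pi'(o)$ for the first $o$, in the length-lexicographic order, at which they differ. This is a linear order.

Let $H_i(w)$ denote the set of histories of $H_i$ over $w$, with $H_i(\varepsilon)=\{\varepsilon\}$.

**Lemma 8.** If there is a safe tuple over $\#$, then one can compute regular policies $H_1,\dots,H_n$ with the following properties.

- **(H1)** For each $w$, the sets $H_i(w)$ are all empty or all nonempty, and all aligned tuples of their histories are safe.
- **(H2)** If a safe tuple over $wc$ extends a tuple of $\prod_iH_i(w)$, then the sets $H_i(wc)$ are nonempty.
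- **(H3)** If the sets $H_i(wc)$ are nonempty and $g\in H_i(w)$, then $\{\xi\mid gc\xi\in H_i\}$ is the greatest segment policy $\pi$ such that each $gc\xi$ with $\xi\in\pi$ forms a safe tuple with every choice of $h_l\in H_l(wc)$, $l\ne i$.

*Proof.* Take a complete DFA for the language of Lemma 7. The *type* $\tau(\xi)$ of a segment is the map it induces on the states of this DFA. Let $A_i=\tau(\Xi_i)$, which is a computable finite set. For a history $h$, let $\tau(h)$ be the string of the types of its segments.

Let $Z$ consist of $\varepsilon$ and of all $(w,\tau(h_1),\dots,\tau(h_n))$ for safe tuples over $w$. Then $Z$ is regular and prefix-closed. An aligned tuple is safe if and only if its types belong to $Z(w)$.

We next define the menus. For $Y\subseteq A_i$, we build a segment policy $\pi_Y$ greedily. It contains the greatest decision $\gamma$ with $\tau(\gamma)\in Y$, if there is one. For each $\xi\in\pi_Y$ and $e\in O_i$, it contains $\xi e\gamma$ for the greatest $\gamma$ with $\tau(\xi e\gamma)\in Y$, if there is one. The choices depend only on the current type, and so $\pi_Y$ is effectively regular.

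At the first observation where another segment policy with types in $Y$ differs from $\pi_Y$, it makes a smaller choice. Hence $\pi_Y$ is the greatest segment policy with types in $Y$. In particular, $m=\tau(\pi_Y)$ satisfies $\pi_m=\pi_Y$.

Let $\mathcal M_i$ consist of the sets $\tau(\pi_Y)$, with $m<m'$ if $\pi_m<\pi_{m'}$. This order is computable, and its least member is $\emptyset$. Insert the missing singletons, in any order, directly above $\emptyset$. Then
$$\mathrm{best}_i(Y)=\tau(\pi_Y)\qquad\text{whenever }\pi_Y\ne\emptyset\text{ or }Y=\emptyset.\tag{1}$$

Let $X_i$ be the languages of Theorem 5. Starting from $H_i(\varepsilon)=\{\varepsilon\}$, define
$$H_i(wc)=\{gc\xi\mid g\in H_i(w),\ \xi\in\pi_m,\text{ where }m=X_i(wc)/\tau(g)\},$$
and let $H_i=\bigcup_{w\ne\varepsilon}H_i(w)$. This language is effectively regular, because $m$ is determined by $c$ and by the state that a DFA for $X_i$ reaches on $(w,\tau(g))$.

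We show by induction that $\tau(H_i(w))=X_i(w)$. The step is trivial if $X_i(wc)$ is empty. Otherwise, let $g\in H_i(w)$, and let $Y$ be the set in (X3) for $x=\tau(g)$. A segment $\xi$ has its type in $Y$ if and only if $gc\xi$ is safe with all histories over $wc$ whose types lie in the sets $X_l(wc)$, $l\ne i$. The set of these segments is prefix-closed, and so $Y\ne\emptyset$ implies $\pi_Y\ne\emptyset$. By (X3) and (1), $m=\tau(\pi_Y)$. Hence $\pi_m=\pi_Y$ and $\tau(\pi_m)=m$, which completes the induction.

Properties (H1) and (H2) now follow from (X1) and (X2), and (H3) follows from $\pi_m=\pi_Y$. By construction, $H_i$ is prefix-closed and has at most one history per observation. Its histories are tight by (H1), and it is nonempty by (H2) with $wc=\#$. ∎

### C. Maximal Solutions

We can now prove the main result of the paper.

**Theorem 9.** Consider a coordinated modular DES and a prefix-closed regular specification $K$ satisfying (A) or (B). If a solution exists, then a finite-state maximal solution exists and can be computed.

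*Proof.* By Lemma 6, any solution gives a safe tuple over $\#$. Let $H_i$ be the policies of Lemma 8, and put $M_i=R^+(H_i)$ and $M=\|_iM_i$. By (H1) and Lemma 6, $M$ is the closed-loop language of a computable finite-state solution.

Let $M'=\|_iM_i'\supseteq M$ be the closed-loop language of an arbitrary solution. We first note that
$$R^+(h)\subseteq M_l'\qquad\text{for all }l\text{ and all }h\in H_l.\tag{2}$$
Indeed, let $u\in R^+(h)$. Then $H_l$ has a history over $\#P_\kappa(u)$. By (H1) and tightness, every $M_j$ contains a string with the same projection to $\Sigma_\kappa$ as $u$. Hence $u\in P_l(M)\subseteq P_l(M')\subseteq M'_l$.

Let $H_i'(w)$ be the set of histories of $H(M_i')$ over $w$ if all of $H(M_1'),\dots,H(M'_n)$ have such histories, and let it be empty otherwise. We prove by induction on $|w|$ that $H_i(w)=H_i'(w)$ for all $i$. For $w=\varepsilon$, both sets are $\{\varepsilon\}$. Assume the claim for $w$, and consider $wc$.

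If the sets $H_i'(wc)$ are empty, then so are the sets $H_i(wc)$, by (H1), tightness, and (2). Otherwise, any tuple of $\prod_iH_i'(wc)$ is safe and extends a tuple of $\prod_iH_i(w)$. By (H2), the sets $H_i(wc)$ are nonempty. Fix $i$ and $g\in H_i(w)=H'_i(w)$, and put
$$\pi=\{\xi\mid gc\xi\in H_i(wc)\},\qquad\pi'=\{\xi\mid gc\xi\in H'_i(wc)\}.$$

For $\xi\in\pi'$, we have $R^+(gc\xi)\subseteq M_i'$. Together with (2) and $M'\subseteq K$, this shows that $gc\xi$ is safe with all choices of $h_l\in H_l(wc)$, $l\ne i$. By (H3), $\pi'\le\pi$.

Conversely, let $\xi\in\pi$ have observation $o$. The history $gc\xi$ is tight, and $R(gc\xi)\subseteq M_i'$ by (2). Thus, $H(M_i')$ has a history with the same observation as $gc\xi$, and its last decision includes $\pi(o)$. This history extends $g$, because $g$ is a history of $H(M_i')$ or is empty. Hence $\pi(o)\le\pi'(o)$ for every $o$, and so $\pi\le\pi'$. We conclude that $\pi=\pi'$, which completes the induction.

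Finally, let $s\in M'$. By Lemma 6, $P_i(s)\in R(h_i)$ for some $h_i\in H_i'(\#P_\kappa(s))$. These histories belong to $H_i$, and so $s\in M$. Thus, $M'=M$. ∎

To improve a given design, we use the following result of Yin and Lafortune [7]. Consider a single plant and two prefix-closed regular languages, a lower and an upper bound, with some closed-loop language between them. Then one can compute a finite-state supervisor whose closed-loop language contains the lower bound and is maximal among those included in the upper bound.

**Corollary 10.** Under the assumptions of Theorem 9, every finite-state solution can be effectively enlarged to a finite-state maximal solution. In particular, it is decidable whether a finite-state solution is maximal.

*Proof.* Let $M^0=\|_iM_i^0$ be the given closed-loop language, and let $D=P_\kappa(M^0)$. By disabling the coordinated events that leave $D$, we may assume that $P_\kappa(M_i^0)=D$ for all $i$.

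For $i=1,\dots,n$ in turn, let $K_i$ be the largest prefix-closed sublanguage of
$$\{u\in L_i\mid P_\kappa(u)\in D\text{ and }\{u\}\,\|\,(\|_{l\ne i}M_l^0)\subseteq K\}.$$
It is regular and includes $M_i^0$. Using [7], replace $M_i^0$ by a regular maximal closed-loop language between $M_i^0$ and $K_i$. We keep the notation $M^0_i$ and $M^0$ for the resulting solution.

Let $M'=\|_iM'_i\supseteq M^0$ come from any solution. Then $M_l'\supseteq P_l(M^0)=M_l^0$ for all $l$. Hence $M_i'\cap P_\kappa^{-1}(D)$ is a closed-loop language between $M_i^0$ and $K_i$, and so it equals $M_i^0$. Consequently, $H(M_i')$ and $H(M_i^0)$ agree over all strings of $\#D$.

We now strengthen the notion of a safe tuple by requiring that each prefix of $h_i$ over a string of $\#D$ belong to $H(M_i^0)$. The safe tuples still have a regular set of codes and are closed under aligned prefixes. Therefore, Lemma 8 holds with the same proof.

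We claim that the resulting $H_i$ agrees with $H(M_i^0)$ over $\#D$. By induction and (H2), the sets $H_i(wc)$ are nonempty for $wc\in\#D$. By the new requirement, they are included in $H(M_i^0)$. The corresponding segment policies of $H(M_i^0)$ are thus among those compared in (H3), and equality follows. Hence $M\supseteq M^0$.

The proof of maximality in Theorem 9 applies unchanged, since all histories of $H_i$ and $H(M_i')$ meet the new requirement. To decide whether a given solution is maximal, compare its closed-loop language with $M$. ∎

**Remark 11.** If a greatest solution exists, then its closed-loop language is the only maximal one, and Theorem 9 returns it. In particular, for normal supervisors and prefix-closed conditionally decomposable specifications, we recover the supremal language of [1, Corollary 19] for controllable and observable coordinated events.

Our construction does not offer the computational savings of [1]. It uses global automata, and passing from $N_{i-1}$ to $N_i$ costs a bounded number of further determinizations. Its running time is bounded by a tower of exponentials of height linear in $n$.

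**Example 12.** Two trains repeatedly choose one of two tracks and then depart together:
$$L_1=\overline{(\{a_1,a_2\}c)^*},\qquad L_2=\overline{(\{b_1,b_2\}c)^*}.$$
All events are observable, and only the departure $c$ is controllable. The specification forbids $c$ if the trains have chosen the same track. It satisfies (A), but it is not decomposable.

Suppose that $S_1$ always enables $c$ and $S_2$ never does. This is a solution that neither supervisor can improve alone. It is not maximal, because the supervisors can agree to permit $c$ exactly after $a_1$ and $b_2$. Property (H2) excludes such equilibria.

The maximal solutions select, in each round, one of the pairs $(a_1,b_2)$ and $(a_2,b_1)$. There are uncountably many of them, and no greatest solution exists.

## V. Systems without Finite-State Maximal Solutions

In this section, we examine the assumptions of Theorem 9. We use the following property of regular unary languages. If $X$ is a set of positive integers and $\{a^k\mid k\in X\}$ is regular, then $X$ is ultimately periodic. Hence there is $r\ge1$ such that $X$ contains either all positive multiples of $r$ or none of them.

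### A. Unobservable Shared Events

A set $X$ of positive integers is *double-free* if $k\in X$ implies $2k\notin X$. Maximal double-free sets exist, but none is ultimately periodic. Indeed, take $r$ as above. The set cannot contain both $r$ and $2r$, and so it contains no multiple of $r$. Then $2r$ can be added to it.

**Theorem 13.** There is a system of two modules with local specifications in which all shared events are controllable, only one of them is unobservable, and maximal solutions exist, but none has a regular closed-loop language.

*Proof.* Let
$$L_1=\overline{g_1(az)^+c\ \cup\ g_2(azz)^+c},\qquad L_2=\overline{(zb)^+c}.$$
The observable events are $a,b,c$, and the controllable events are the shared events $c$ and $z$. Let $K=K_1\|L_2$, where $K_1=L_1-g_2(azz)^+c$. Thus, $c$ is forbidden after $g_2$.

For a set $X$ of positive integers, let $M(X)$ consist of the strings of $L$ without $c$, together with those that start with $g_1$, end with $c$, and contain $k$ occurrences of $a$ for some $k\in X$.

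Suppose that $X$ is double-free. Let the supervisors always enable $z$, and let them enable $c$ exactly after $a^k$ and $b^k$ with $k\in X$, respectively. After $g_2$, the event $c$ is possible only at observations $a^k$ and $b^{2k}$. Hence this is a solution, with closed-loop language $M(X)$.

Conversely, let $M$ be the closed-loop language of a solution, and put
$$X=\{k\mid g_1(azb)^kc\in M\}.$$
Then $M\subseteq M(X)$. Suppose that $k,2k\in X$. Then $S_1$ enables $z$ after $a,\dots,a^k$ and enables $c$ after $a^k$. Similarly, $S_2$ enables $z$ after $\varepsilon,b,\dots,b^{2k-1}$ and enables $c$ after $b^{2k}$. This gives $g_2(azbzb)^kc\in M-K$, a contradiction. Thus, $X$ is double-free.

The maximal closed-loop languages are therefore exactly the languages $M(X)$ with $X$ maximal double-free. None of them is regular. ∎

The proof is unchanged if $z$ is uncontrollable, so the theorem also holds for normal supervisors. The example is then an instance of the conjunctive decentralized problem of [8], with plant $L$ and two supervisors that observe $\{a,c\}$ and $\{b,c\}$ and control $c$.

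For the undecidability results, we use the following classical fact [18], which is also the source of undecidability in [4]. Let $A$ and $B$ be disjoint alphabets with projections $P_A$ and $P_B$. For a regular language $E\subseteq(A\cup B)^*$, put
$$T=\{(P_A(s),P_B(s))\mid s\in E\}.$$
It is undecidable whether the rational relation $T$ is *universal*, that is, equal to $A^*\times B^*$.

**Theorem 14.** For two modules with local specifications, it is undecidable whether a finite-state maximal solution exists. It is also undecidable whether a given finite-state solution is maximal. Both claims hold even if there is only one controllable event and it is observable.

*Proof.* Let $B'=\{\beta'\mid\beta\in B\}$ be a copy of $B$. Obtain $E'$ from $E$ by priming the events of $B$, and put $W=(A\cup B')^*$. Let
$$L_1=\overline{g_1W(az)^+c\ \cup\ g_2W(azz)^+c\ \cup\ g_3E'(az)^+c},$$
$$L_2=\overline{\{\beta'\beta\mid\beta\in B\}^*(zb)^+c}.$$
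The observable events are those of $A\cup B\cup\{a,b,c\}$, and only $c$ is controllable. The specification, which is local to the first module, forbids $c$ after $g_2$ and after $g_3$.

For $k\geq1$, let $U_k$ be the set of $x\in A^*$ such that $S_1$ enables $c$ after $xa^k$. Let $V_k$ be the set of $y\in B^*$ such that $S_2$ enables $c$ after $yb^k$. The supervisors form a solution if and only if, for all $k$,
$$(U_k\times V_k)\cap T=\emptyset\qquad\text{and}\qquad U_k\times V_{2k}=\emptyset.$$
The closed-loop languages of solutions are ordered as the sequences $(U_k\times V_k)_{k\geq1}$ under componentwise inclusion.

If $T$ is universal, then all these products are empty. The finite-state solution that always disables $c$ is then maximal.

Otherwise, choose $(x,y)\notin T$. For a maximal solution, the set $X=\{k\mid U_k\times V_k\ne\emptyset\}$ is double-free. Suppose that some $k\notin X$ can be added to it. Make $U_j$ and $V_j$ empty for all $j\notin X$, and then put $U_k=\{x\}$ and $V_k=\{y\}$. This gives a larger solution, a contradiction. Hence $X$ is maximal double-free.

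The projection of the closed-loop language to $\{a,c\}$ contains $a^kc$ exactly for $k\in X$. Thus, no maximal solution is finite-state, and in particular the solution that always disables $c$ is not maximal. ∎

### B. Shared Events That Are Not Common to All Modules

For local specifications with $P_i(L)=L_i$, controllability and observability of the shared events suffice for a supremal normal solution [1, Corollary 17]. For global specifications, they do not even guarantee a finite-state maximal one.

**Theorem 15.** There is a system of four modules, with all events controllable and observable and with a specification satisfying (A), in which maximal solutions exist, but none has a regular closed-loop language.

*Proof.* Let
$$\begin{aligned}
L_1&=\overline{p_1(a_0a_1)^+c\ \cup\ q_1(a_0a_1^3)^+c}, &
L_2&=\overline{p_2(a_1a_2)^+c\ \cup\ q_2(a_1a_2^2)^+c},\\
L_3&=\overline{p_3(a_2a_3)^+c\ \cup\ q_3(a_2^3a_3)^+c}, &
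L_4&=\overline{p_4(a_0a_3)^+c\ \cup\ q_4(a_0a_3^2)^+c}.
\end{aligned}$$
The first event of a module selects its *mode*, $p$ or $q$. The specification permits $c$ only if all four modes are equal.

Call a string of $L$ ending with $c$ a *run*, and call its number of occurrences of $a_0$ its *size*. Counting the occurrences of $a_3$ through modules 1, 2, 3 and through module 4 shows that, in every run, modules 1 and 3 have the same mode, and so do modules 2 and 4.

Each of these four combinations has runs of every size $k\geq 1$. To see this, start with the four mode events followed by $a_0^k$. Insert after each $a_0$ the events $a_1$ required by module 1. Then insert after each $a_1$ the events $a_2$ required by module 2. Finally, insert $a_3$ after each $a_2$ or each third $a_2$, as required by module 3, and append $c$.

The modes and the size of a run determine its four projections. Call a run a $p$-run or a $q$-run if all its modes are $p$ or $q$. The table lists, for each projection of a forbidden run of size $k$, the $p$-run or $q$-run with the same projection. A fractional size means that there is none.

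| Modes | Module 1 | Module 2 | Module 3 | Module 4 |
|---|---|---|---|---|
| $p,q,p,q$ | $p$, size $k$ | $q$, size $k/3$ | $p$, size $2k$ | $q$, size $k$ |
| $q,p,q,p$ | $q$, size $k$ | $p$, size $3k$ | $q$, size $k/2$ | $p$, size $k$ |

For a solution, let $X$ and $Y$ be the sets of sizes of its $p$-runs and $q$-runs. By the table, there is no $k$ with
$$\big(k,2k\in X\text{ and }k/3,k\in Y\big)\quad\text{or}\quad\big(k,3k\in X\text{ and }k/2,k\in Y\big).\tag{3}$$

Conversely, let $(X,Y)$ avoid (3). Permit all local strings without $c$, and permit the projections of the $p$-runs with sizes in $X$ and of the $q$-runs with sizes in $Y$. This is a solution, and it includes every solution with the sets $X$ and $Y$. Hence the maximal solutions correspond to the maximal pairs avoiding (3), and such pairs exist.

If the closed-loop language is regular, then $X$ and $Y$ are ultimately periodic. Choose $r$ such that each of them contains all or none of the positive multiples of $r$. By (3) with $k=6r$, one of them contains none.

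In each alternative of (3), the two elements taken from the same set have ratio 2 or 3. The numbers $2r$, $3r$, $12r$, and $18r$ are missing from the set just found, and so $6r$ can be added to it. Thus, the solution is not maximal. ∎

### C. Arbitrary Specifications

The last result adapts the undecidability arguments for decomposable sublanguages and decentralized observation [12], [14] to maximal solutions.

**Theorem 16.** No algorithm computes a finite-state maximal solution for all coordinated systems and prefix-closed regular specifications that have one. This holds even for two modules with one shared event and with all events controllable and observable.

*Proof.* For $E$ and $T$ as above, let $L_1=\overline{A^*c}$, $L_2=\overline{B^*c}$, and $K=L-Ec$. A maximal solution permits all strings without $c$, and it permits $c$ on a maximal product $U\times V$ disjoint from $T$.

If $T$ is universal, this product is empty. Otherwise, every maximal product is nonempty, and one of them has regular factors. Indeed, for $(x_0,y_0)\notin T$, take
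$$U=\{x\mid(x,y_0)\notin T\},\qquad V=\{y\mid(U\times\{y\})\cap T=\emptyset\}.$$
These languages are regular, because images and preimages of regular languages under rational relations are regular.

Thus, a finite-state maximal solution always exists, and its closed-loop language contains a string with $c$ if and only if $T$ is not universal. An algorithm computing it would decide universality. ∎

## VI. Conclusions

We studied maximally permissive local supervisors for prefix-closed specifications that need not be decomposable. For coordinated systems satisfying (A) or (B), finite-state maximal solutions exist and can be computed above any finite-state solution, and maximality is decidable. For general modular and decentralized systems, finite-state maximal solutions need not exist, and both their existence and maximality are undecidable.

The counterexamples show that three assumptions of Theorem 9 cannot be dropped: that shared events are observable, that they are common to all modules, and that (A) or (B) holds. We have not determined whether controllability of the coordinated events is needed. The exact complexity of the synthesis problem also remains open, and our results do not address nonblockingness.
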